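\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\X}{\langle X\rangle}
\newcommand{\Y}{\langle Y\rangle}
\newcommand{\W}{\langle W\rangle}
\newcommand{\wt}[1]{[#1]}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\algA}{\mathcal{A}}
\newcommand{\algB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A finite basis of matrix identities with forms]{A short proof of the finite basis theorem\\ for matrix identities with forms}
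\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be an infinite field. Lopatin proved that the T-ideal of identities with forms for $n\times n$ matrices over $\FF$ is generated by the free relations, the Cayley--Hamilton polynomial and the partial linearizations of $\si_t$ with $n<t\leq 2n$. In characteristic different from two he obtained an analogous theorem for matrices with transposition.

We give one short proof of both theorems, including the restrictions on multidegrees. It starts from the same infinite presentations as the original proof. Its main step is the removal of one arrow from a product over the primitive closed paths of a quiver. The proof also shows that the relations for $\si_t(a^l)$ can be omitted from both generating sets.
\end{abstract}

\maketitle

%==========================================================
\section{Introduction}\label{section1}

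Throughout, $\FF$ is an infinite field, $p\geq0$ is its characteristic, and $n>1$ is an integer. Whenever transposes or the group $O(n)$ are involved, $p\neq2$. Algebras are associative $\FF$-algebras with unity, and ideals are two-sided.

\subsection{Notations}

Let $X_1,X_2,\ldots$ be generic $n\times n$ matrices and let $R$ be the polynomial algebra in their entries. For an $n\times n$ matrix $A$ define $\si_t(A)$ by $\det(1-\la A)=\sum_t(-\la)^t\si_t(A)$. The algebra $R^{GL(n)}$ of matrix invariants is generated by the values of $\si_1,\ldots,\si_n$ on monomials in the $X_k$ \cite{Sibirskii,Procesi76,Donkin92}. The algebra $R^{O(n)}$ is generated by their values on monomials in the $X_k$ and $X_k^T$ \cite{Sibirskii,Procesi76,Zubkov99}. The algebra of {\it concomitants} $\C_n$ is generated by $R^{GL(n)}$ and the $X_k$. Likewise, $\C'_n$ is generated by $R^{O(n)}$ and the $X_k$, $X_k^T$.

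The symbolic counterparts of these objects are as follows.
\begin{enumerate}
\item[$\bullet$] $\X$ is the set of non-empty words in letters $x_1,x_2,\ldots$ Its linear span is $\FF\X$, and $\FF\X^{\#}$ is this span with a unity adjoined. The letters $x_1,x_1^T,x_2,x_2^T,\ldots$ give $\Y$, $\FF\Y$, $\FF\Y^{\#}$ in the same way. These carry the involution ${}^T$, which reverses products.

\item[$\bullet$] A word is {\it primitive} if it is not a proper power. Two words of $\X$ are {\it equivalent} if they differ by a rotation. In $\Y$ transposition is allowed as well.

\item[$\bullet$] The {\it small free algebra} $\si\X_n$ is the commutative algebra generated by symbols $\si_t(a)$, where $1\leq t\leq n$ and $a\in\FF\X$, subject only to $\si_t(\al a)=\al^t\si_t(a)$ for $\al\in\FF$. We put $\si_0=1$, $\tr=\si_1$, and $\si_t=0$ for $t>n$. The algebra $\si\Y_n$ is defined likewise.

\item[$\bullet$] The ideals of relations $K_n$, $T_n$, $K'_n$, $T'_n$ are the kernels of the evaluation maps $x_k\mapsto X_k$ from $\si\X_n$, $\si\X_n\otimes\FF\X^{\#}$, $\si\Y_n$, $\si\Y_n\otimes\FF\Y^{\#}$ onto $R^{GL(n)}$, $\C_n$, $R^{O(n)}$, $\C'_n$, respectively.
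\end{enumerate}
These four ideals are {\it T-ideals}: they are stable under substitutions $x_k\mapsto a_k$, $x_k^T\mapsto a_k^T$ with $a_k$ in $\FF\X$ or $\FF\Y$. A T-ideal is {\it finitely based} if it is generated by the substitution instances of finitely many elements.

\subsection{Results for $\C_n$}

For $p=0$ the relations were found by Razmyslov~\cite{Razmyslov} and Procesi~\cite{Procesi76}. Zubkov~\cite{Zubkov96} gave an infinite generating set in every characteristic; see also~\cite{DP}. Lopatin~\cite{Lopatin} reduced it to a finite basis of $K_n$ and $T_n$, which is Theorem~\ref{theo_GL} below. A different presentation of $R^{GL(n)}$, based on the multiplicativity of $\si_n$, is given in~\cite[Theorem~2.20]{Procesi20}.

In~\cite{Lopatin} the relations of high degree are first reduced in an algebra where the formulas for $\si_t(a^l)$ hold for all $l$. Those formulas are then recovered for $l>n$ by a simultaneous induction on two families of relations. Our proof rests on the observation that lowering the degree does not use these formulas at all. We can therefore work directly modulo the finite list of relations. A minimal counterexample shows that all linearizations of degree greater than $n$ vanish there (Lemma~\ref{lemma_vanish}), and the formulas for powers follow (Lemma~\ref{lemma_powers}).

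\subsection{Results for $\C'_n$}

The relations for $R^{O(n)}$ are due to Procesi~\cite{Procesi76} for $p=0$. For $p\neq2$ an infinite generating set was found by Lopatin~\cite{Lopatin_Orel,Lopatin_free}, who built on work of Zubkov~\cite{Zubkov05}. The finite basis, Theorem~\ref{theo_O} below, is again from~\cite{Lopatin}. There the two groups together require three separate bijections between sets of closed paths, each followed by a computation with multisets and signs. Here the signs are put into the weights of the arrows, and Lemma~\ref{lemma_elim} covers all three cases.

Apart from classical facts, we use only the infinite presentations recalled in Theorem~\ref{theo_known}. No result of~\cite{Lopatin} is used, but several ideas are taken from it. The statement of Lemma~\ref{lemma_elim}, and the substitution that proves it for a loop, appear in \cite[Lemmas~3.8, 3.9, 6.8, 6.14]{Lopatin}. That substitution is Lazard's elimination from combinatorics on words~\cite[Chapter~5]{Lothaire}. Lemma~\ref{lemma_powers} adapts an idea of \cite[Lemmas~4.2, 4.4]{Lopatin}. The restriction to powers of $p$ comes from \cite[Lemma~3.11]{Lopatin} and Samoilov~\cite{Samoilov}. The product form of Amitsur's formula is that of Reutenauer and Sch\"utzenberger~\cite{RS}. The passage from invariants to concomitants by the trace form is classical~\cite{Procesi76} and is also used in \cite[Section~7]{Lopatin}.

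The theorems are stated in Sections~\ref{section2} and~\ref{section3} and proved together in Sections~\ref{section4}--\ref{section6}.

%==========================================================
\section{Relations}\label{section2}

Let $\la_1,\la_2,\ldots$ be central variables. For a vector $\un{k}=(k_1,\ldots,k_m)$ write $|\un{k}|=\sum k_i$ and $\la^{\un{k}}=\prod\la_i^{k_i}$. If $\mu$ is a monomial in the $\la_i$, possibly with a sign, put
$$D(\mu a)=\sum_{t\geq0}(-\mu)^t\si_t(a).$$
For $\un{a}=(a_1,\ldots,a_m)$ with $a_i\in\FF\X$, the elements $\si_{\un{k}}(\un{a})$ are defined by
\begin{equation}\label{eq_GL}
\prod_e D\bigl(e(\la_1a_1,\ldots,\la_ma_m)\bigr)=\sum_{\un{k}}(-1)^{|\un{k}|}\si_{\un{k}}(\un{a})\,\la^{\un{k}}.
\end{equation}
Here $e$ runs over fixed representatives of the equivalence classes of primitive words in $x_1,\ldots,x_m$. The choice of representatives will not matter. A zero entry of $\un{k}$ can be deleted together with its argument, and $\si_{(t)}(a)=\si_t(a)$.

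Put $F_t(a,b)=\sum_{i+j=t}\si_{(i,j)}(a,b)$. Amitsur's formula~\cite{Amitsur} says that $\si_t(a+b)=F_t(a,b)$ holds for matrices. Let $P_{t,l}(a)$ be the universal polynomial in $\si_1(a),\si_2(a),\ldots$ that expresses the $t$-th elementary symmetric function of the $l$-th powers through the elementary symmetric functions. Then $\si_t(a^l)=P_{t,l}(a)$ holds for matrices. The Cayley--Hamilton polynomial is $\chi_n(a)=\sum_{i=0}^n(-1)^i\si_i(a)a^{n-i}$.

Call a vector $\un{k}$ with at least two entries {\it reduced} if its entries belong to $\{1,p,p^2,\ldots\}$ (all are equal to $1$ if $p=0$) and
$$|\un{k}|-\min_i k_i\leq n<|\un{k}|.$$
Since $\min_i k_i\leq|\un{k}|/2$, a reduced vector satisfies $|\un{k}|\leq2n$.

\begin{theo}\label{theo_GL}
\leavevmode
\begin{enumerate}
\item[1.] The ideal $T_n$ is generated by $K_n\otimes1$ and the elements $\chi_n(a)$, $a\in\FF\X$.
\item[2.] The ideal $K_n$ is generated by the following relations, in which $1\leq t\leq n$:
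\begin{enumerate}
\item[(a)] $\si_t(a+b)=F_t(a,b)$ for $a,b\in\FF\X$;
\item[(b)] $\si_t(a^l)=P_{t,l}(a)$ for $1<l\leq n$ and $a\in\X$;
\item[(c)] $\si_t(ab)=\si_t(ba)$ for $a,b\in\X$;
\item[(d)] $\si_{\un{k}}(a_1,\ldots,a_m)=0$ for $n<|\un{k}|\leq2n$, $m>1$, all $k_i>0$ and $a_i\in\X$.
\end{enumerate}
\end{enumerate}
Moreover, one may omit {\rm (b)} and at the same time restrict {\rm (d)} to reduced non-increasing vectors $\un{k}$. In particular, $K_n$ and $T_n$ are finitely based.
\end{theo}

Except for the omission of (b), this is \cite[Theorem~2.5 and Remark~2.6]{Lopatin}.

%==========================================================
\section{Relations for matrix $O(n)$-invariants}\label{section3}

By a {\it quiver} $\Q$ we mean an oriented graph with vertices $1,2$ and arrows $x_1,x_1^T,\ldots,x_m,x_m^T$, in which each pair is of one of three kinds:
\begin{enumerate}
\item[(i)] $x_i$ is a loop at $1$ and $x_i^T$ is a loop at $2$;
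\item[(ii)] $x_i$ and $x_i^T$ both have head $1$ and tail $2$;
\item[(iii)] $x_i$ and $x_i^T$ both have head $2$ and tail $1$.
\end{enumerate}
A {\it path} is a word in which the tail of each arrow is the head of the next one. Given {\it arguments} $a_1,\ldots,a_m\in\FF\Y$, assign weights to the arrows by
$$\wt{x_i^T}=\la_ia_i^T,\qquad \wt{x_i}=\la_ia_i\ \text{ for a loop},\qquad \wt{x_i}=-\la_ia_i\ \text{ otherwise},$$
and extend them multiplicatively to paths. A path is closed exactly when it has an even number of arrows that are not loops. Hence
\begin{equation}\label{eq_sign}
\wt{e^T}=\wt{e}^T\ \text{ if $e$ is closed},\qquad \wt{e^T}=-\wt{e}^T\ \text{ otherwise}.
\end{equation}
Let $e$ run over fixed representatives of the equivalence classes of primitive closed paths, and put
\begin{equation}\label{eq_O}
\De_{\Q}=\prod_e D(\wt{e})=\sum_{\un{k}}(-1)^{|\un{k}|}\si^{\Q}_{\un{k}}(\un{a})\,\la^{\un{k}}.
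\end{equation}
If the arrows are listed according to their kinds, then $\un{k}$ splits into three possibly empty vectors $\un{t},\un{r},\un{s}$. The arguments split accordingly, and the element $\si^{\Q}_{\un{k}}$ is denoted by $\si_{\un{t};\un{r};\un{s}}(\un{a};\un{b};\un{c})$. It is zero unless $|\un{r}|=|\un{s}|$. With one pair of each kind we write $\si_{t,r}(a,b,c)$ for $\si_{t;r;r}(a;b;c)$. If all arrows are loops, every class has a representative at vertex $1$, so (\ref{eq_O}) reduces to (\ref{eq_GL}) up to the choice of representatives.

Let $M_{ij}$ be the sum of the weights of the arrows with head $i$ and tail $j$. Thus
\begin{equation}\label{eq_M}
M=\begin{pmatrix}A&B^T-B\\ C^T-C&A^T\end{pmatrix},
\end{equation}
where $A$, $B$, $C$ are the sums of $\la_ia_i$ over the pairs of kinds (i), (ii), (iii). The $(i,j)$ entry of $(1-M)^{-1}$ is the sum of the weights of all paths with head $i$ and tail $j$, including the empty path if $i=j$. Put
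$$H=\De_{\Q}\,(1-M)^{-1}.$$
For the quiver with one pair of each kind and arguments $a,b,c$, define
\begin{align*}
\chi_{t,r}(a,b,c)&=\text{the coefficient of }\la_1^t\la_2^r\la_3^r\text{ in }H_{11},\\
\zeta_{t,r}(a,b,c)&=\text{the coefficient of }\la_1^t\la_2^r\la_3^{r+1}\text{ in }H_{21}.
\end{align*}
Expanding the products gives the definitions of all these elements in \cite[Section~5]{Lopatin}.

\begin{theo}\label{theo_O}
Let $p\neq2$.
\begin{enumerate}
\item[1.] The ideal $T'_n$ is generated by $K'_n\otimes1$, the elements $\chi_{t,r}(a,b,c)$ with $t+2r=n$, and the elements $\zeta_{t,r}(a,b,c)$ with $t+2r=n-1$, where $a,b,c\in\FF\Y$.
\item[2.] The ideal $K'_n$ is generated by relations {\rm (a), (b), (c)} of Theorem~\ref{theo_GL}, with $\Y$ in place of $\X$, together with
\begin{enumerate}
\item[(d)] $\si_t(a)=\si_t(a^T)$ for $1\leq t\leq n$ and $a\in\Y$;
\item[(e)] $\si_{\un{t};\un{r};\un{s}}(\un{a};\un{b};\un{c})=0$ for $|\un{r}|=|\un{s}|$ and $n<|\un{t}|+2|\un{r}|\leq2n$, with all arguments in $\Y$.
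\end{enumerate}
\end{enumerate}
Moreover, one may omit {\rm (b)} and at the same time restrict {\rm (e)} to non-increasing $\un{t}$, $\un{r}$, $\un{s}$ such that $(\un{t},\un{r},\un{s})$ is reduced. In particular, $K'_n$ and $T'_n$ are finitely based.
\end{theo}

Except for the omission of (b), this is \cite[Theorem~5.5]{Lopatin}.

%==========================================================
\section{Large free algebra}\label{section4}

From now on $(G,\W,S,K)$ stands for either
$$(GL(n),\X,\si\X_n,K_n)\qquad\text{or}\qquad(O(n),\Y,\si\Y_n,K'_n).$$
For $G=GL(n)$ a quiver has one vertex and loops $x_1,\ldots,x_m$ of weights $\la_ia_i$, and every mention of transposes or of the second vertex is to be deleted. Then (\ref{eq_O}) is (\ref{eq_GL}), and $M=A$ is a $1\times1$ matrix.

The {\it large free algebra} $\La$ is the polynomial algebra in symbols $\si_t(w)$, one for every $t\geq1$ and every equivalence class of primitive words $w$. For primitive $w$ we put $\si_t(w^l)=P_{t,l}(w)$. This defines $\si_t$ on all words, and hence defines $\si^{\Q}_{\un{k}}(\un{a})\in\La$ when the arguments are words. Let $\Phi:\La\to R^G$ be the evaluation at generic matrices.

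We recall the known presentations. For $GL(n)$, part~1 is due to Donkin~\cite{Donkin93} and part~2 to Zubkov~\cite{Zubkov96}. For $O(n)$, part~1 is \cite[Lemmas~3.1 and~4.2]{Lopatin_Orel}, and part~2 is \cite[Theorem~1.1, in the form ($\rm a'$)]{Lopatin_Orel} combined with \cite[Theorem~1.1]{Lopatin_free}. The sources use finitely many letters, which makes no difference, since each element involves only finitely many.

\begin{theo}\label{theo_known}
\leavevmode
\begin{enumerate}
\item[1.] Amitsur's formula extends the definition of $\si_t(a)\in\La$ to all $a\in\FF\W$, compatibly with evaluation at matrices. In $\La$, the element $\si^{\Q}_{\un{k}}(\un{a})$ is the coefficient of $\la^{\un{k}}$ in $\si_{|\un{k}|}(A)$ if $G=GL(n)$, and in $\si_{|\un{t}|,|\un{r}|}(A,B,C)$ if $G=O(n)$. Here $A,B,C$ are the sums from~{\rm(\ref{eq_M})}.
\item[2.] The ideal $\Ker\Phi$ is generated by the elements $\si^{\Q}_{\un{k}}(\un{a})$ with $|\un{k}|>n$ whose arguments are words.
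\end{enumerate}
\end{theo}

Let $\Q^+$, $\un{a}^+$, $\un{k}^+$ be obtained by doubling the pair $x_i,x_i^T$, repeating the argument $a_i$, and replacing the entry $k_i$ by two entries $j$ and $k_i-j$. Writing $\la_i$ as a sum of two variables in part~1 gives
\begin{equation}\label{eq_split}
\binom{k_i}{j}\,\si^{\Q}_{\un{k}}(\un{a})=\si^{\Q^+}_{\un{k}^+}(\un{a}^+)\quad\text{in }\La.
\end{equation}

The next lemma is a formal version of the identity
$$\det(1-U-V)=\det(1-U)\det\bigl(1-(1-U)^{-1}V\bigr).$$
It is essential that it assumes nothing about $\si_t(w^l)$.

\begin{lemma}\label{lemma_elim}
Suppose that a commutative algebra contains elements $\si_t(w)$, for $t\geq1$ and $w\in\W$, that depend only on $t$ and the equivalence class of $w$. Let $a_1,\ldots,a_m$ be words and let $1\leq i\leq m$. Then $\si^{\Q}_{\un{k}}(\un{a})$ lies in the ideal generated by the elements $\si^{\Q'}_{\un{k}'}(\un{a}')$ with $|\un{k}'|=|\un{k}|-k_i$ whose arguments are words.
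\end{lemma}

\begin{proof}
By the hypothesis and (\ref{eq_sign}), a factor $D(\wt{e})$ of (\ref{eq_O}) depends only on the class of $e$. Put $\xi=x_i$, and let $\eta$ denote an arbitrary arrow other than $\xi$ and $\xi^T$. Call a path of the form
$$\xi^{\al}\,\eta\,(\xi^T)^{\be},\qquad\al,\be\geq0,$$
a {\it block}. The word $\xi\xi^T$ is not a path, so every path in $\xi$ and $\xi^T$ alone has the form $(\xi^T)^{\be}\xi^{\al}$. Hence a closed path that contains some $\eta$, written around a circle, can be cut into blocks in exactly one way: each $\xi$ joins the nearest $\eta$ on its right, and each $\xi^T$ the nearest $\eta$ on its left.

Let $\Q'$ have the same vertices as $\Q$ and have the blocks as its arrows. Up to rotation, the closed paths of $\Q'$ are then the same as the closed paths of $\Q$ that contain some $\eta$. This identification respects primitivity and transposition. The transpose $\xi^{\be}\eta^T(\xi^T)^{\al}$ of a block is a different block, and the weights of blocks satisfy~(\ref{eq_sign}). So $\Q'$ is a weighted quiver of the same type as $\Q$, with words as arguments and with signed monomials in the $\la_j$ substituted for its variables. The only primitive closed paths of $\Q$ left out are $\xi$ and $\xi^T$, when they are loops. Therefore
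$$\De_{\Q}=D(\wt{\xi})\,\De_{\Q'}\ \text{ if $\xi$ is a loop},\qquad \De_{\Q}=\De_{\Q'}\ \text{ otherwise}.$$

Take the coefficient of $\la^{\un{k}}$. Blocks with $\al+\be>k_i$ do not affect it and can be discarded, which makes $\Q'$ finite. In the variables $\la_j$, $j\neq i$, the weight of every block has total degree one, while $D(\wt{\xi})$ has degree zero. So only the terms of $\De_{\Q'}$ with $|\un{k}'|=|\un{k}|-k_i$ contribute.
\end{proof}

\begin{remark}
If $\xi=y$ is not a loop, blocks such as $yzy^T$ are needed. For example, removing $y$ gives
$$\si_{0,2}(x,y,z)=\si_2(yz-yz^T)+\tr\bigl(yzy^T(z-z^T)\bigr)\quad\text{in }\La.$$
These blocks are absent from the bijection in Lemma~6.11 of the arXiv version of~\cite{Lopatin}, which therefore misses the path $yzy^Tz$. The statement deduced from it there, Lemma~6.12, is correct and follows from Lemma~\ref{lemma_elim}.
\end{remark}

%==========================================================
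\section{Proof of part 2 of Theorems~\ref{theo_GL} and~\ref{theo_O}}\label{section5}

Let $I\subset S$ be the ideal generated by the shortest list of relations in the relevant theorem. That is, we omit (b) and keep only the reduced non-increasing linearizations. Put $\algA=S/I$. All the relations in the theorems hold for matrices, the linearizations by Theorem~\ref{theo_known}. So $I\subset K$, and it suffices to show that $\algA\to R^G$ is injective.

The ideal $I$ is stable under substitution of words for letters. In $\algA$ the element $\si_t(w)$ depends only on the class of the word $w$. Hence Lemma~\ref{lemma_elim} applies to $\algA$, and $\si^{\Q}_{\un{k}}(\un{a})$ does not depend on the numbering of the arrows when the arguments are words. Define a homomorphism
$$\rho:\La\to\algA,\qquad\si_t(w)\mapsto\si_t(w)\ \text{ for primitive }w.$$
Its composition with $\algA\to R^G$ is $\Phi$. Recall that $\si_t=0$ in $\algA$ for $t>n$.

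\begin{lemma}\label{lemma_powers}
Let $x$ be a letter, and suppose that in $\algA$
\begin{equation}\label{eq_binom}
\si_{(i,j)}(x,x)=\binom{i+j}{i}\si_{i+j}(x)\qquad\text{whenever }i+j\leq d.
\end{equation}
Then $\si_t(w^l)=P_{t,l}(w)$ in $\algA$ for all words $w$ and all $t,l$ with $tl\leq d$. Condition~{\rm(\ref{eq_binom})} holds for $d=n$.
\end{lemma}

\begin{proof}
We show by induction on $t$, and for fixed $t$ on $l$, that $\si_t(x^l)$ is a polynomial in $\si_1(x),\ldots,\si_n(x)$ whenever $tl\leq d$. Let $l>1$, take a second letter $y$, and expand $\si_{(t,\,tl-t)}(x,y)$ by~(\ref{eq_GL}). Every factor $\si_h(e)$ of a term satisfies $h\cdot\mdeg e\leq(t,tl-t)$ in each coordinate, where $\mdeg e$ is the pair of degrees in $x$ and $y$. So either $e=y$, or $h<t$, or $h=t$ and $e$ is equivalent to $xy^{l'-1}$ with $l'\leq l$. The last case with $l'=l$ occurs only in the single term $\pm\si_t(xy^{l-1})$. Now put $y=x$. The induction hypothesis covers all factors of the other terms, and (\ref{eq_binom}) completes the induction step.

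The values of $\si_1,\ldots,\si_n$ on a generic matrix are algebraically independent. Evaluating at such a matrix shows that the polynomial obtained is $P_{t,l}(x)$. It remains to substitute $w$ for $x$.

For $d=n$, condition (\ref{eq_binom}) follows by comparing coefficients in relation (a) with $a=\al x$ and $b=\be x$, where $\al,\be$ range over the infinite field $\FF$.
\end{proof}

\begin{lemma}\label{lemma_vanish}
If $|\un{k}|>n$ and the arguments are words, then $\si^{\Q}_{\un{k}}(\un{a})=0$ in $\algA$.
\end{lemma}

\begin{proof}
Suppose not. Among the counterexamples with positive entries $k_1,\ldots,k_m$, choose one with $|\un{k}|$ minimal and, subject to this, with $m$ maximal. Then $m\geq2$, because $\si_t=0$ for $t>n$. By Lemma~\ref{lemma_elim} and the minimality of $|\un{k}|$,
$$|\un{k}|-k_i\leq n\quad\text{for all }i.$$
In particular, every entry of $\un{k}$ is at most $n$.

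Consider (\ref{eq_split}) with distinct letters in place of $a_1,\ldots,a_m$. Each term has degree at most $n$ in each letter, counted together with its transpose. So every factor $\si_h(w^l)$ with $w$ primitive has $hl\leq n$. By Lemma~\ref{lemma_powers}, $\rho$ sends this factor to the element $\si_h(w^l)$ of $\algA$. Thus (\ref{eq_split}) holds in $\algA$, first for letters and then, by substitution, for our words $a_1,\ldots,a_m$.

If $0<j<k_i$, the right side of (\ref{eq_split}) is zero by the maximality of $m$. Hence $\binom{k_i}{j}=0$ in $\FF$ for all such $j$, that is, $(1+\la)^{k_i}=1+\la^{k_i}$. This forces $k_i=1$ if $p=0$, and forces $k_i$ to be a power of $p$ if $p>0$. So $\un{k}$ is reduced. After renumbering the arrows, $\si^{\Q}_{\un{k}}(\un{a})$ is one of the generators of $I$, a contradiction.
\end{proof}

\begin{proof}[Proof of part 2]
By Lemma~\ref{lemma_vanish}, both sides of (\ref{eq_binom}) vanish for $i+j>n$. So Lemma~\ref{lemma_powers} applies for every $d$, and $\rho(\si_t(w))=\si_t(w)$ for all $t$ and all words $w$. Lemma~\ref{lemma_vanish} and part~2 of Theorem~\ref{theo_known} now give $\rho(\Ker\Phi)=0$.

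Relation (a) expresses $\si_t(a+b)$ through $\si_t(a)$, $\si_t(b)$ and values of $\si_h$ with $h<t$. By induction on $t$ and on the number of terms of the argument, the $\si_t(w)$ with $w\in\W$ generate $\algA$. Thus $\rho$ is surjective. It follows that $\algA\to R^G$ is injective, so $I=K$.

There are finitely many reduced vectors. Hence the generators of $I$ are substitution instances of finitely many elements of $K$, and $K$ is finitely based.
\end{proof}

%==========================================================
\section{Proof of part 1 of Theorems~\ref{theo_GL} and~\ref{theo_O}}\label{section6}

The quotient of $S\otimes\FF\W^{\#}$ by the ideal generated by $K\otimes1$ is $\algB=R^G\otimes\FF\W^{\#}$. Let $J\subset\algB$ be the ideal generated by the elements $\chi_n$, or $\chi_{t,r}$ and $\zeta_{t,r}$, listed in part~1. We must show that $J$ is the kernel of the evaluation of $\algB$ at generic matrices.

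In this section all arguments of quivers are words, and $H$ is computed over $\La\otimes\FF\W^{\#}$. The trace and the transposition are extended $\La$-linearly. Let $H^{(d)}$ and $\De^{(d)}$ be the components of $H$ and $\De_{\Q}$ of total degree $d$ in the $\la_i$. By a {\it coefficient} of $H^{(d)}$ we mean the coefficient of some $\la^{\un{k}}$ in one of its entries.

\begin{lemma}\label{lemma_H}
If $h$ is a coefficient of $H^{(d)}$ with $d\geq n$, then the images of $h$ and $h^T$ in $\algB$ belong to $J$.
\end{lemma}

\begin{proof}
Give the $\la_i$ values in $\FF$. By part~1 of Theorem~\ref{theo_known}, $H^{(n)}=\chi_n(A)$ for $G=GL(n)$. For $G=O(n)$ the first column of $H^{(n)}$ consists of
$$\sum_{t+2r=n}\chi_{t,r}(A,B,C)\quad\text{and}\quad\sum_{t+2r=n-1}\zeta_{t,r}(A,B,C).$$
Interchanging the two vertices gives the same for the second column, with $(A^T,C,B)$ in place of $(A,B,C)$. Since $\FF$ is infinite, all coefficients of $H^{(n)}$ map into $J$.

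For $d>n$ the equality $(1-M)H=\De_{\Q}$ gives $H^{(d)}=MH^{(d-1)}+\De^{(d)}$, and $\De^{(d)}$ maps to zero in $\algB$. This proves the claim for $h$ by induction. By (\ref{eq_sign}), $h^T$ is, up to sign, again a coefficient of $H^{(d)}$.
\end{proof}

\begin{lemma}\label{lemma_trace}
Let $\Q^+$ be obtained from $\Q$ by adding a pair $\xi,\xi^T$ with argument $w$, where $\xi$ has tail $i$ and head $j$. Let $h$ be the coefficient of $\la^{\un{k}}$ in the entry $H_{ij}$ for $\Q$. Then $\si^{\Q^+}_{(\un{k},1)}(\un{a},w)=\pm\tr(hw)$ in $\La$.
\end{lemma}

\begin{proof}
A closed path with exactly one occurrence of the new arrows is primitive. Its class contains exactly one path $e\xi$, where $e$ is a possibly empty path of $\Q$ with head $i$ and tail $j$. So the part of $\De_{\Q^+}$ that is linear in the new variable equals $-\De_{\Q}\sum_e\tr(\wt{e}\wt{\xi})=-\tr(H_{ij}\wt{\xi})$.
\end{proof}

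\begin{proof}[Proof of part 1]
Each generator of $J$ is a substitution instance of a coefficient $h$ of $H^{(n)}_{11}$ or $H^{(n)}_{21}$, taken with letters as arguments. For a new letter $x$, Lemma~\ref{lemma_trace} and Theorem~\ref{theo_known} give $\tr(hx)\in\Ker\Phi$. The trace form is non-degenerate, so $h$ vanishes on matrices. Hence so does $J$.

Conversely, let $f\in\La\otimes\FF\W^{\#}$ vanish on generic matrices, and let $x$ be a letter such that $f$ involves neither $x$ nor $x^T$. Grade by the total degree in $x$ and $x^T$. A word of degree one is equivalent to $wx$ for a unique, possibly empty, word $w$ of degree zero. So $g\mapsto\tr(gx)$ is a $\La_0$-linear bijection from the degree zero part of $\La\otimes\FF\W^{\#}$ onto $\La_1$. Denote its inverse by $\partial$.

The element $\tr(fx)$ lies in $\La_1\cap\Ker\Phi$, and the generators of $\Ker\Phi$ in Theorem~\ref{theo_known} are homogeneous. Thus $\tr(fx)$ is a sum of products $u\cdot\si^{\Q}_{\un{k}}(\un{a})$, with $|\un{k}|>n$ and all $k_i>0$, of the following two types.
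\begin{enumerate}
\item[$\bullet$] The second factor has degree zero. Then $\partial$ of the product is $\si^{\Q}_{\un{k}}(\un{a})\,\partial u$, which maps to zero in $\algB$.

\item[$\bullet$] The second factor has degree one and $u\in\La_0$. Then exactly one argument $a_i$ has positive degree, $k_i=1$, and $a_i$ is $w_1xw_2$ or $w_1x^Tw_2$ with $w_1,w_2$ of degree zero. By Lemma~\ref{lemma_trace} the second factor is $\pm\tr(ha_i)$, where $h$ is a coefficient of $H^{(|\un{k}|-1)}$ for the remaining arrows. So $\partial$ of the product is $\pm uw_2hw_1$ or $\pm uw_1^Th^Tw_2^T$, which maps into $J$ by Lemma~\ref{lemma_H}.
\end{enumerate}
Hence the image of $f=\partial\tr(fx)$ belongs to $J$. This proves part~1. Together with part~2, it shows that $T_n$ and $T'_n$ are finitely based.
\end{proof}

%==========================================================
\end{document}
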